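\documentclass[journal,final,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,bm}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\indent Remark}
\theoremstyle{definition}
\newtheorem{example}{\indent Example}

\newcommand{\encoder}{{\mathcal{E}}}
\newcommand{\List}{{\mathcal{L}}}
\newcommand{\Kraft}{{\mathsf{K}}}
\newcommand{\bk}{{\bm{k}}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bw}{{\bm{w}}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\zero}{{\bm{0}}}

\begin{document}
\title{Parity-Preserving Variable-Length Encoders and
Principal States: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is presented of the necessary and sufficient condition,
due to Roth and Siegel, for a constraint to have a deterministic
parity-preserving variable-length encoder. Necessity is obtained by
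cutting the paths of a presentation of the constraint according to
a stopping rule, and sufficiency is reduced to one vector inequality.
The parity-preserving Kraft conditions are derived by a direct count.
The proofs use only the definitions.
\end{abstract}

\begin{IEEEkeywords}
Constrained codes,
Kraft inequality,
Parity-preserving encoders,
Principal states,
Variable-length encoders.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Recording devices accept only sequences that obey a prescribed
constraint, such as bounds on the lengths of runs of $0$'s, and a
finite-state encoder is used to turn arbitrary data into such
sequences~\cite{Immink}, \cite{MRS}. An encoder is called
\emph{parity-preserving} when every codeword agrees in parity with
the input block that it represents. This property lets a designated
input bit steer the DC content of the recorded signal.

Roth and Siegel studied such encoders first in the fixed-length
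case~\cite{RS1} and then in the variable-length case~\cite{RS2}.
The main result of the latter paper~\cite[Theorem~9]{RS2} characterizes
the irreducible constraints that have a deterministic parity-preserving
variable-length encoder (in short, VLE) with a given bound on the
codeword lengths. The characterization is in terms of
\emph{principal states}, a notion that goes back to
Franaszek~\cite{Franaszek1}, \cite{Franaszek2} (see also
B\'eal~\cite{Beal}). It is accompanied by a parity-preserving version
of the Kraft conditions~\cite[Theorem~4]{RS2}.

In this work, we give short proofs of both results, in their full
generality. The main task is to produce, from an encoder, an
\emph{irreducible} presentation of the constraint that has principal
states. In~\cite{RS2}, which contains the only earlier proof that we
know of, this presentation is grown around an auxiliary encoder, using
the theory of follower sets and of the Shannon cover. We start instead
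from any irreducible deterministic presentation, cut its paths by a
stopping rule, and take a sink of the resulting graph. The
sink is irreducible by its choice, and it presents the whole constraint
because every path can be cut. The numerical part of the proof is
shortened by stating all the conditions as sign conditions on a
single sequence of vectors.

Section~\ref{sec:vlg} collects the terminology on graphs.
The Kraft conditions are treated in Section~\ref{sec:Kraft} and the
main theorem in Section~\ref{sec:PPVLE}, which ends with an account of
what is retained from~\cite{RS2} and what is dispensed with.

\section{Variable-length graphs}
\label{sec:vlg}

In this section, we recall the definitions that we need
from~\cite{MRS} and~\cite{RS2}.

A \emph{variable-length graph} (VLG) $H$ is a finite directed graph,
with at least one state, whose edges are labeled by nonempty words over
a finite alphabet~$\Sigma$. The \emph{length} of an edge is that of
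its label, and~$H$ is \emph{ordinary} if all lengths are~$1$.
A path~$\pi$ \emph{generates} the concatenation $\bx(\pi)$ of its
labels. The sub-words of the words $\bx(\pi)$ form the
\emph{constraint} $S(H)$ that is \emph{presented} by~$H$.

By the \emph{list at} a state we mean the list of labels of its outgoing
edges. A list is \emph{prefix-free} if no entry is a prefix of (or equal
to) another entry, and a VLG is \emph{deterministic} if the list at each
state is prefix-free. A VLG is \emph{lossless} if a path is determined
by its two endpoints and the word that it generates.
Deterministic VLGs are lossless, since there the initial state and the
word already determine the path.

Let~$G$ be an ordinary deterministic graph. If some path from state~$u$
generates the word~$\bw$, we say that~$\bw$ is \emph{readable}
from~$u$, and we write $u \cdot \bw$ for the terminal state of the path.

A VLG is \emph{irreducible} if each state can be reached from every
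state, and a constraint is irreducible if it is presented by an
ordinary irreducible deterministic graph. A set of states is
\emph{closed} if no edge leaves it. A \emph{sink} is the subgraph
induced by a minimal nonempty closed set. Every VLG has a sink, and
a sink is irreducible, since the states reachable from any of its
states form a closed set.

\section{Parity-preserving Kraft conditions}
\label{sec:Kraft}

From now on, every alphabet is partitioned into \emph{even} and
\emph{odd} symbols, and the parity of a word is that of its number of
odd symbols. We also fix positive integers~$n_0$ and~$n_1$.

The \emph{length distribution} of a finite list of nonempty words is
the sequence of row vectors $\bmu_\ell = (\eta_\ell, \omega_\ell)$,
$\ell \ge 1$, where~$\eta_\ell$ and~$\omega_\ell$ count its even and odd
words of length~$\ell$. Let~$\rho$ be the largest length in the list
(with $\rho = 0$ for the empty list). For $\ell \ge 0$, let
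\[
\Kraft_\ell^\pm = (n_0 \pm n_1)^\ell
- \sum_{i=1}^\ell (\eta_i \pm \omega_i)(n_0 \pm n_1)^{\ell-i} \; ,
\]
where $0^0 = 1$. Two conditions on a list, or on its length
distribution, are introduced in~\cite{RS2}. The first serves to define
encoders, and the second to define principal states:
\begin{itemize}
\item[(K)]
$\Kraft_\rho^+ = 0$, and
$\Kraft_\ell^+ \ge |\Kraft_\ell^-|$ for all $\ell \ge 1$.
\item[(P)]
$\Kraft_\rho^+ \le -|\Kraft_\rho^-|$, and
$\Kraft_\ell^+ \ge |\Kraft_\ell^-|$ for $1 \le \ell < \rho$.
\end{itemize}
The empty list satisfies neither. Note that $\Kraft_\rho^+ = 0$ is the
usual Kraft equality,
$\sum_\ell (\eta_\ell + \omega_\ell)/(n_0+n_1)^\ell = 1$.

A list over an alphabet~$\Upsilon$ is \emph{exhaustive} if each word
over~$\Upsilon$ is comparable, in the prefix order, with some entry.
The meaning of condition~(K) is given by the next theorem.

\begin{theorem}[{\cite[Theorem~4]{RS2}}]
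\label{thm:Kraft}
Let~$\Upsilon$ consist of~$n_0$ even and~$n_1$ odd symbols.
A finitely supported sequence $(\bmu_\ell)_{\ell \ge 1}$ of nonnegative
integer pairs is the length distribution of an exhaustive prefix-free
list over~$\Upsilon$, if and only if it satisfies~\textup{(K)}.
\end{theorem}

We first restate conditions~(K) and~(P). Define integer row vectors by
$\bk_0 = (1,0)$ and
\begin{equation}
\label{eq:recurrence}
\bk_\ell = \bk_{\ell-1} M - \bmu_\ell \; ,
\quad \textrm{where} \quad
M = \begin{pmatrix} n_0 & n_1 \\ n_1 & n_0 \end{pmatrix} .
\end{equation}
This recurrence is taken from~\cite[Lemma~6 and Remark~7]{RS2}.
Inequalities between vectors are meant componentwise.

\begin{lemma}
\label{lem:signs}
The following holds for every length distribution.
\begin{itemize}
\item[(a)]
For any given $t \ge \rho$, condition~\textup{(K)} is equivalent to
\[
\bk_0, \ldots, \bk_{t-1} \ge \zero
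\quad \textrm{and} \quad \bk_t = \zero \; .
\]
\item[(b)]
Condition~\textup{(P)} is equivalent to
\[
\bk_0, \ldots, \bk_{\rho-1} \ge \zero
\quad \textrm{and} \quad \bk_\rho \le \zero \; .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bk_\ell = (y_\ell, z_\ell)$. Then
$\Kraft_\ell^\pm = y_\ell \pm z_\ell$, since both sides equal~$1$ at
$\ell = 0$ and obey the recurrence
$a_\ell = (n_0 \pm n_1) a_{\ell-1} - (\eta_\ell \pm \omega_\ell)$.
Hence, $\Kraft_\ell^+ \ge |\Kraft_\ell^-|$ means that
$\bk_\ell \ge \zero$, and $\Kraft_\ell^+ \le -|\Kraft_\ell^-|$ means
that $\bk_\ell \le \zero$. This proves~(b).

Since $\Kraft_t^+ = (n_0+n_1)^{t-\rho} \, \Kraft_\rho^+$,
condition~(K) says that all the vectors~$\bk_\ell$ are nonnegative and
$\bk_t = \zero$. This proves~(a), as $\bk_t = \zero$ forces
$\bk_\ell = \zero$ for all $\ell > t$.
\end{proof}

The proof of Theorem~\ref{thm:Kraft} is now the classical
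level-by-level count for the Kraft inequality~\cite{Kraft}, carried
out for each parity (for the related case of prescribed codeword
compositions, see~\cite{CG}).

\begin{proof}[Proof of Theorem~\ref{thm:Kraft}]
Given a prefix-free list over~$\Upsilon$, call a word \emph{free} if
none of its prefixes, itself included, is in the list. The one-symbol
extensions of the free words of length $\ell-1$ are precisely the
length-$\ell$ words that are either free or listed. By induction,
(\ref{eq:recurrence}) shows that~$\bk_\ell$ counts the even and odd
free words of length~$\ell$. Thus $\bk_\ell \ge \zero$ for
all~$\ell$. Moreover, the list is exhaustive exactly when no word of
length~$\rho$ is free, that is, when $\bk_\rho = \zero$.
By Lemma~\ref{lem:signs}(a), condition~(K) is necessary.

Conversely, assume~(K) and select words in order of increasing length.
Once the words shorter than~$\ell$ have been selected, the
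length-$\ell$ words with no selected prefix are counted by
$\bk_{\ell-1} M = \bmu_\ell + \bk_\ell \ge \bmu_\ell$, so we can
select~$\eta_\ell$ even and~$\omega_\ell$ odd words among them.
The resulting list is prefix-free, and it is exhaustive since
$\bk_\rho = \zero$.
\end{proof}

\section{Parity-preserving variable-length encoders}
\label{sec:PPVLE}

In this section, we state the main theorem of~\cite{RS2} and prove it.

\subsection{Definition of encoders and principal states}
\label{sec:definition}

Let~$S$ be a constraint over~$\Sigma$. A \emph{(parity-preserving)
$(S,n_0,n_1)$-VLE} is a lossless VLG~$\encoder$ such that
$S(\encoder) \subseteq S$ and the list at each state satisfies~(K).
By Theorem~\ref{thm:Kraft}, the last requirement says that the edges
leaving a state can be assigned input tags that form an exhaustive
prefix-free list over~$\Upsilon$, with each tag matching the label of
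its edge in length and in parity.

A nonempty set~$V'$ of states of a VLG~$H$ is a set of
\emph{principal states} with respect to $(n_0,n_1)$ if, in the subgraph
of~$H$ induced by~$V'$, the list at each state satisfies~(P).

\subsection{Deterministic parity-preserving encoders}
\label{sec:deterministic}

\begin{theorem}[{\cite[Theorem~9]{RS2}}]
\label{thm:main}
For an irreducible constraint~$S$ over a partitioned alphabet and for
positive integers~$n_0$, $n_1$, and~$r$, the following are equivalent.
\begin{itemize}
\item[(i)]
There is a deterministic $(S,n_0,n_1)$-VLE with no edge longer than~$r$.
\item[(ii)]
There is an irreducible deterministic VLG, with no edge longer than~$r$,
that presents~$S$ and has a set of principal states with respect to
$(n_0,n_1)$.
\end{itemize}
\end{theorem}

We need one lemma, which places the lists of an encoder on states of
a given presentation. It takes over the role played in~\cite{RS2} by the
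follower-set containment of~\cite[Lemma~2.13]{MRS}. The extremal
choice in its proof is a variant of the familiar use of words of
minimal rank in automata theory (see~\cite{BPR}).

\begin{lemma}
\label{lem:lists}
Let~$G$ be an ordinary deterministic graph and let~$\encoder$ be a VLG
with $S(\encoder) \subseteq S(G)$. There is a nonempty set~$U$ of states
of~$G$ and, for each $u \in U$, a list~$\List_u$ that is the list at
some state of~$\encoder$, such that every $\bw \in \List_u$ is readable
from~$u$ and $u \cdot \bw \in U$.
\end{lemma}

\begin{proof}
For a path~$\pi$ in~$\encoder$, let $D(\pi)$ be the set of states
of~$G$ from which $\bx(\pi)$ is readable. This set is nonempty, and it
can only shrink when edges are appended to~$\pi$. Choose~$\pi_0$ with
$|D(\pi_0)|$ smallest, and fix $u_0 \in D(\pi_0)$. Then
$u_0 \in D(\pi)$ for every path~$\pi$ that begins with~$\pi_0$, so we
can define
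\[
U = \{ u_0 \cdot \bx(\pi) \;:\; \pi \textrm{ begins with } \pi_0 \} \; .
\]
For each $u \in U$, pick one such path~$\pi$ with
$u = u_0 \cdot \bx(\pi)$, and let~$\List_u$ be the list at its terminal
state. If~$e$ is an edge leaving that state and~$\bw$ is its label,
then $\pi e$ also begins with~$\pi_0$, and therefore
$u \cdot \bw = u_0 \cdot \bx(\pi e) \in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii).
Let~$\encoder$ be an encoder as in~(i), let~$G$ be any ordinary
irreducible deterministic graph that presents~$S$, and take~$U$ and the
lists~$\List_u$ from Lemma~\ref{lem:lists}. Since~$\encoder$ has an
edge, so does~$G$; hence, every state of~$G$ has an outgoing edge.

Call a path in~$G$ a \emph{segment} if it ends exactly where the
following rule stops it.
\begin{quote}
Starting at $u \in U$, stop as soon as the word read belongs
to~$\List_u$ or has length~$r$. Starting at $u \notin U$, stop after
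one edge.
\end{quote}
Let~$\hat{G}$ be the VLG on the states of~$G$ whose edges are the
segments, each labeled by the word that it generates. No edge
of~$\hat{G}$ is longer than~$r$. Also, $\hat{G}$ is deterministic,
because~$G$ is deterministic and no segment continues another.
Let~$H$ be a sink of~$\hat{G}$, with set of states~$V$.
Then~$H$ is irreducible and deterministic. We show that it presents~$S$
and that $V' = V \cap U$ is a set of principal states.

Clearly, $S(H) \subseteq S$. Given $\bw \in S$, the irreducibility
of~$G$ provides a path that starts in~$V$, at some point
generates~$\bw$, and then runs for~$r$ more edges. Cut this path, from
its beginning, into segments, until fewer than~$r$ edges remain.
Since~$V$ is closed in~$\hat{G}$, the segments form a path in~$H$, and
the word that it generates contains~$\bw$. Thus, $S(H) = S$.

The set~$V'$ is nonempty. Otherwise, the states of~$V$ would have the
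same outgoing edges in~$\hat{G}$ as in~$G$. The set~$V$ would then be
closed in the irreducible graph~$G$, so it would contain all the states,
including those of~$U$.

Now let $u \in V'$. As~$\List_u$ is prefix-free and has no word longer
than~$r$, each $\bw \in \List_u$ labels a segment from~$u$. This segment
ends in~$U$ by Lemma~\ref{lem:lists}, and in~$V$ since~$V$ is closed.
Every other segment from~$u$ has length~$r$. Hence, in the subgraph
induced by~$V'$, the list at~$u$ consists of~$\List_u$ and, possibly,
additional words of length~$r$. Let~$t$ be the largest length in this
list. Since~$\List_u$ satisfies~(K), Lemma~\ref{lem:signs}(a) gives
$\bk_0, \ldots, \bk_{t-1} \ge \zero$ and $\bk_t = \zero$ for~$\List_u$.
Additional words, if any, have length $r = t$, so they can only
decrease~$\bk_t$ and do not affect the earlier vectors.
By Lemma~\ref{lem:signs}(b), the list at~$u$ satisfies~(P).

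(ii)$\Rightarrow$(i).
Let~$H$ be a VLG as in~(ii), and consider the list at any state of the
subgraph induced by a set of principal states.
By Lemma~\ref{lem:signs}(b) we have $\bk_{\rho-1} \ge \zero$ and
$\bk_\rho \le \zero$, and so
\begin{equation}
\label{eq:keep}
\zero \le \bk_{\rho-1} M \le \bmu_\rho \; .
\end{equation}
We can therefore delete outgoing edges of length~$\rho$ so that the
numbers of even and odd ones that remain are the entries of
$\bk_{\rho-1} M$. This makes~$\bk_\rho$ zero and leaves
$\bk_0, \ldots, \bk_{\rho-1} \ge \zero$ unchanged.
By Lemma~\ref{lem:signs}(a), with~$t$ being the original value
of~$\rho$, the new list satisfies~(K).
Doing this at each principal state, we obtain a subgraph~$\encoder$
of~$H$ whose lists all satisfy~(K). As a subgraph of~$H$, it is
deterministic (hence lossless), it has no edge longer than~$r$, and
$S(\encoder) \subseteq S$.
\end{proof}

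\begin{example}
\label{ex:2inf}
We trace the construction on~\cite[Example~10]{RS2}. When the
$(2,\infty)$-runlength-limited constraint is read two bits at a time,
it is presented by the graph~$G$ with the edges
\[
\begin{array}{lll}
\alpha \xrightarrow{00} \gamma \, , &
\beta  \xrightarrow{00} \gamma \, , &
\beta  \xrightarrow{01} \alpha \, , \\
\gamma \xrightarrow{00} \gamma \, , &
\gamma \xrightarrow{01} \alpha \, , &
\gamma \xrightarrow{10} \beta  \, .
\end{array}
\]
The symbol~$00$ is even, while~$01$ and~$10$ are odd. Take
$n_0 = n_1 = 1$ and $r = 3$, and consider the one-state encoder with
the list
\[
\List = \{ 00, \;\, 01{.}00, \;\, 10{.}01{.}00, \;\, 10{.}00{.}00 \} \; .
\]
Here $\bk_1 = (0,1)$, $\bk_2 = (1,0)$, and $\bk_3 = \zero$, so~(K) holds.
In Lemma~\ref{lem:lists} we can take $U = \{ \gamma \}$ and
$\List_\gamma = \List$. The segments from~$\gamma$ are the four cycles
labeled by~$\List$, a path to~$\alpha$ labeled $10{.}00{.}01$, and a
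path to~$\beta$ labeled $10{.}00{.}10$. States~$\alpha$ and~$\beta$
retain their edges. The graph~$\hat{G}$ is irreducible, so
$H = \hat{G}$ and $V' = \{ \gamma \}$.\qed
\end{example}

\begin{remark}
\label{rem:reduced}
The \emph{follower set} of a state consists of the prefixes of the words
generated from it. Cutting paths as in the proof shows that each
$u \in V$ has the same follower set in~$H$ as in~$G$. Consequently, if
the states of~$G$ have distinct follower sets, as they do in the Shannon
cover, then so do the states of~$H$. We thus also recover the fact, used
in~\cite{RS2}, that the VLG in~(ii) can be taken to be
\emph{reduced}.\qed
\end{remark}

\subsection{Discussion}
\label{sec:discussion}

Besides the statements and the recurrence~(\ref{eq:recurrence}), we have
retained three ideas from~\cite{RS2}: copying the lists of an encoder
onto states of a presentation, passing to a sink, and adding or deleting
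only longest edges. The proofs differ as follows.

\emph{Necessity.}
The argument in~\cite[Theorems~3 and~9]{RS2} passes to a sink of the
encoder, expands it into an ordinary graph, and compares that graph with
the Shannon cover through~\cite[Lemma~2.13]{MRS}. It then builds a
second encoder, passes to a sink again, and enlarges the result
iteratively into~$H$. The irreducibility of~$H$ has to be verified, and
two inductions on follower sets are used along the way. Here, the quoted
result and the preparation for it are replaced by Lemma~\ref{lem:lists},
which is proved directly and assumes no irreducibility. The rest is
one stopping rule and one sink, with no induction.

\emph{Sufficiency.}
In~\cite{RS2}, the numbers of edges to be deleted are found by solving
two linear equations. They are then shown to be integers, to be
nonnegative, and not to exceed the numbers available, and the case where
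all the longest edges disappear is examined separately. When one counts
the edges to be kept, these checks reduce to~(\ref{eq:keep}).

\emph{Kraft conditions.}
The derivation in~\cite{RS2} goes through three lemmas and a corollary.
It solves~(\ref{eq:recurrence}) backward, which involves dividing by
$n_0 - n_1$ and treating $n_0 = n_1$ as a separate case. We run the
recurrence only forward, so this distinction does not arise.

Finally, we have not addressed the question, raised in~\cite{RS2}, of
whether the conditions of Theorem~\ref{thm:main} can be tested in
polynomial time.

\end{document}
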